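\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[subsection]

\let\a\alpha
\let\b\beta
\let\g\gamma
\let\d\delta
\let\l\lambda
\let\f\varphi
\let\L\Lambda

\def\A{\mathcal A}
\def\B{\mathcal B}
\def\C{\mathbb C}
\def\CC{\mathcal C}
\def\F{\mathbb F}
\def\I{\mathcal I}
\def\J{\mathcal J}
\def\K{\mathbb K}
\def\LL{\mathcal L}
\def\O{\mathcal O}
\def\P{\mathbb P}
\def\Q{\mathcal Q}
\def\W{\mathbb W}
\def\Z{\mathcal Z}

\def\H{\operatorname{H}}
\def\M{\operatorname{M}_{\P^2}}
\def\Hom{\operatorname{Hom}}
\def\Aut{\operatorname{Aut}}
\def\GL{\operatorname{GL}}
\def\Pic{\operatorname{Pic}}
\def\Cox{\operatorname{Cox}}
\def\Hilb{\operatorname{Hilb}}

\def\tensor{\otimes}
\def\isom{\simeq}
\def\lra{\longrightarrow}
\def\ba{\begin{array}}
\def\ea{\end{array}}

\begin{document}

\title[plane sheaves and hilbert's fourteenth problem]
{on the closed strata of the moduli spaces of plane sheaves
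and hilbert's fourteenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that Hilbert's fourteenth problem has a negative answer for the group actions
that are used to classify plane sheaves by their resolutions.
Over every field there are counterexamples given by $2 \times 2$ matrices of ternary forms,
and they occur in every multiplicity $d \ge 5$.
For each smooth moduli space of one-dimensional plane sheaves we decide whether
the closed stratum is a Mori dream space.
We also prove that the Hilbert flag scheme of $n$ points on plane curves of degree $d$
is not a Mori dream space when $2 \le n \le d-3$.
\end{abstract}

\maketitle


\section{Introduction}

Write $\M(d,\chi)$ for the moduli space, studied by Le Potier \cite{lepotier},
of semi-stable sheaves on the complex plane $\P^2$ with Hilbert polynomial $dt+\chi$.
Dr\'ezet and Maican \cite{drezet-maican} for $d=4$, and Maican \cite{maican} for $d=5$,
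divided these spaces into strata according to the shape of a resolution
\[
0 \lra \A \stackrel{\f}{\lra} \B \lra {\mathcal F} \lra 0
\]
by direct sums of line bundles.
Each stratum is the quotient of a locally closed subset of $\W=\Hom(\A,\B)$
by the group $G=(\Aut(\A)\times\Aut(\B))/{\mathbb G}_m$.
This group is seldom reductive.
A basic question about the method is therefore whether the \emph{algebra of semi-invariants},
that is the span of the eigenvectors of $G$ in the polynomial functions on $\W$, is finitely generated.
If it were, then every character of $G$ would define a projective variety,
and these varieties would be organised in finitely many polyhedral chambers, as for a reductive group.

There are several positive results in this direction.
Dr\'ezet and Trautmann \cite{drezet-trautmann} constructed projective quotients
for polarisations satisfying suitable inequalities.
B\'erczi, Doran, Hawes and Kirwan \cite{bdhk} proved finite generation for certain linearisations
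of groups with graded unipotent radical, under a hypothesis on the stabilisers.
According to Woolf \cite{woolf}, $\M(d,\chi)$ itself is a Mori dream space in the sense of \cite{hu-keel},
and according to \cite{abch} so is the Hilbert scheme of points of $\P^2$.
For their birational models see also \cite{bmw} and \cite{li-zhao}.

We shall prove that the answer to the question is nevertheless negative.
Finite generation fails already for one of the spaces of matrices occurring in \cite{maican},
the one that presents the closed stratum of $\M(5,3)$, and it fails in every higher multiplicity.

Unless otherwise stated, the ground field $\K$ is algebraically closed of arbitrary characteristic.
Statements involving $\M(d,\chi)$ are made over $\C$.
Projective spaces parametrise lines, and $\P^2=\P(V)$.
Picard groups are written additively.
The Cox ring $\Cox(X)$ of a smooth projective variety $X$ with free Picard group of finite rank
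is the direct sum of the spaces of sections of all line bundles on $X$.
We call $X$ a \emph{Mori dream space} if this algebra is finitely generated.
Section 2 translates the problem into geometry, section 3 contains the main estimate,
and section 4 draws the conclusions, which we now summarise.


\subsection{The algebras of semi-invariants}

For $2 \le n \le d-2$ put
\[
\W(d,n)=\Hom(\O(-d)\oplus\O(-n-1),\ \O(-n)\oplus\O(-1)).
\]
The elements of this space are the matrices of ternary forms
\[
\f=\left[\ba{cc} f & \ell \\ g & h \ea\right], \qquad
\deg f=d-n, \quad \deg \ell=1, \quad \deg g=d-1, \quad \deg h=n.
\]
The unipotent radical of $G$ is the vector group $U=S^{d-n-1}V^*\times S^{n-1}V^*$,
acting by column and row operations:
\[
(u,v)\cdot\f=\left[\ba{cc} f+u\ell & \ell \\ g+uh+vf+uv\ell & h+v\ell \ea\right].
\]
Since $G/U$ is a torus, the algebra of semi-invariants is $R(d,n)=\K[\W(d,n)]^U$.
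Our main result, proved at \ref{4.2.1}, is the following.
\begin{quote}
\emph{If $d\ge 5$ and $2\le n\le d-2$, then, over any field, the algebra $R(d,n)$ is not finitely generated.}
\end{quote}
The first case is $\W(5,2)\isom\Hom(\O(-3)\oplus\O(-1),\O\oplus\O(1))$,
a representation of ${\mathbb G}_a^9$ of dimension $34$.
It appears in the last row of table 1 in \cite{maican}.
The failure propagates to larger matrices and to all $\P^N$, $N\ge 2$, see \ref{4.2.2}.
It is visible at the level of cones: over $\C$ there is a matrix $\f$ such that the weights of the
semi-invariants not vanishing at $\f$ span a cone that is not polyhedral, see \ref{4.2.3}.

The linear counterexamples to Hilbert's fourteenth problem of Nagata \cite{nagata} and Mukai \cite{mukai},
and those of Totaro \cite{totaro} over arbitrary fields, are built from suitably chosen configurations of points.
The representations above involve no such choice. They are defined over ${\mathbb Z}$ and are normalised by $\GL(V)$.


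\subsection{The closed strata}

Let $B(d,n)$ be the Hilbert flag scheme of pairs $(C,Z)$, where $C\subset\P^2$ is a curve of degree $d$
and $Z\subset C$ is a subscheme of length $n$.
Let $Y(d,n)\subset B(d,n)$ be the locus where $Z$ lies on a line.

Given $d$ and $\chi$, let $n$ be the distance from $\chi+d(d-3)/2$ to the nearest multiple of $d$.
We have $n<d/2$ unless $d$ is even and divides $\chi$, a case that we leave aside.
Then $Y(d,n)$ embeds in $\M(d,\chi)$ as the set of twists of the ideal sheaves $\J_Z\subset\O_C$, or of their duals.
We call this subvariety the \emph{closed stratum}.
For $d=5$ it is the stratum $X_3$ of \cite{maican}.
For arbitrary $d$ it was studied by Choi and Chung \cite{choi-chung}, in connection with sheaves having
the largest number of sections. We shall prove at \ref{4.1.2}:
\begin{quote}
\emph{The closed stratum of $\M(d,\chi)$ is a Mori dream space if and only if $n\le 1$.}
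\end{quote}

\begin{table}[ht]{Table 1. The closed stratum of $\M(d,\chi)$.}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$n$ & stratum & Picard number & Mori dream & $\chi$ for $d=5$ \\
\hline
$0$ & $\P(S^dV^*)$ & $1$ & yes & $0$ \\
\hline
$1$ & universal curve & $2$ & yes & $1, 4$ \\
\hline
$2\le n<d/2$ & $Y(d,n)$ & $3$ & no & $2, 3$ \\
\hline
\end{tabular}
\end{center}
\end{table}


\subsection{The Hilbert flag schemes}

The schemes $B(d,n)$ are the moduli spaces of stable pairs on $\P^2$ of Pandharipande and Thomas \cite{pt}.
They are related to the spaces $\M(d,\chi)$ by wall-crossing \cite{choi-chung-pairs}.
For $n\le d+1$ they are projective bundles over the Hilbert scheme of $n$ points. We shall prove at \ref{4.1.1}:
\begin{quote}
\emph{If $2\le n\le d-3$, then $B(d,n)$ is not a Mori dream space.}
\end{quote}

All three statements come from a single fibre of the map $(C,Z)\mapsto C$.
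We take for $C$ the generic curve of degree $d$ with a point of multiplicity $d-n-1$.
The lines through this point give a pencil of degree $n+1$, and removing one point from each member
gives a curve in the Hilbert scheme $C^{[n]}$.
We shall exhibit a line bundle that is nef on all of $C^{[n]}$
and whose restriction to this curve has degree zero and infinite order.
The use of such line bundles to obstruct finite generation goes back to Zariski \cite{zariski};
see also Keel \cite{keel} and Totaro \cite{totaro}.
Curves coming from pencils were used by Kouvidakis \cite{kouvidakis} and Pacienza \cite{pacienza}
to study the nef cones of symmetric products of smooth curves.

Our arguments do not decide whether $R(4,2)$ is finitely generated, nor do they apply to $B(d,n)$ for $n\ge d-2$.
They concern the full algebra of semi-invariants, and leave open the finite generation
of the subalgebra attached to the powers of one character.


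\section{The closed strata and their Cox rings}


\subsection{Line bundles on the flag schemes}

Put $P=\P(S^dV^*)$ and assume that $n\le d+1$.
A scheme of length $n$ imposes independent conditions on forms of degree $d$,
so $B(d,n)$ is a projective bundle over $\Hilb^n(\P^2)$.
By \cite{fogarty}, it is smooth and its Picard group is free of finite rank.
We denote by $\pi\colon B(d,n)\to P$ the projection. Its fibre over $C$ is $C^{[n]}$.

For $n\le 2$ we have $Y(d,n)=B(d,n)$. Assume that $n\ge 2$.
Let $\Q$ be the rank two quotient bundle on $\P(V^*)$, with fibre $V^*/\langle\ell\rangle$ at $\langle\ell\rangle$.
The schemes of length $n$ lying on a line are the schemes $Z=\{\ell=h=0\}$,
and they are parametrised by $\P(S^n\Q)$. Thus we have a tower of projective bundles
\[
Y(d,n)\lra \P(S^n\Q)\lra \P(V^*).
\]
The three tautological line bundles form a basis of $\Pic(Y(d,n))$.
Let $L$ be the pull-back of $\O_{\P(V^*)}(1)$.

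If $\Z\subset T\times\P^2$ is finite and flat over $T$, with projection $p\colon\Z\to T$, then
\begin{equation}\label{classes}
\det p_*\O_{\Z}(t)=tH-\Delta \qquad \text{for all $t\in{\mathbb Z}$},
\end{equation}
where $H$ is the norm of $\O_{\Z}(1)$ and $\Delta=-\det p_*\O_{\Z}$.
This defines classes $H$ and $\Delta$ on $B(d,n)$ and $Y(d,n)$. The line bundle that we shall study is
\[
D=(n-1)(2d-n-1)H-2d\Delta.
\]

\begin{prop}
\label{2.1.1}
Let $n\ge 2$. On $\P(S^n\Q)$ we have $(n-1)H-\Delta=\binom{n}{2}L$. Consequently, on $Y(d,n)$,
\[
D=(n-1)\bigl(ndL-(n+1)H\bigr).
\]
\end{prop}

\begin{proof}
If $Z$ is a divisor of degree $n$ on a line, then the forms of degree $n-1$ on the line
restrict isomorphically to $\H^0(\O_Z(n-1))$.
Hence $p_*\O_{\Z}(n-1)\isom S^{n-1}\Q$, a bundle with determinant $\binom{n}{2}L$.
The second formula follows by eliminating $\Delta$.
\end{proof}


\subsection{Description of the Cox rings as algebras of invariants}

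\begin{prop}
\label{2.2.1}
For $2\le n\le d-2$ there is an isomorphism $R(d,n)\isom\Cox(Y(d,n))$,
under which the grading by characters of $G$ corresponds to the grading by $\Pic(Y(d,n))$.
Moreover, $R(d,n)\isom R(d,d-n)$.
\end{prop}

\begin{proof}
Let $W\subset\W(d,n)$ be the open set where $\ell\neq 0$, $\ell\nmid h$ and $\det(\f)\neq 0$.
The first condition fails in codimension $3$ and, granting it, the second fails in codimension $n+1$.
If both hold and $Z=\{\ell=h=0\}$, then the Koszul complex shows that
\[
(f,g)\longmapsto \det(\f)=fh-g\ell
\]
is a linear surjection onto $\H^0(\I_Z(d))$ with kernel $\{(u\ell,uh)\}$.
It follows that the complement of $W$ has codimension at least $2$, so $R(d,n)=\H^0(W,\O)^U$.

Let $\widehat Y$ be the variety of triples $(\ell,\bar h,F)$ of non-zero elements
\[
\ell\in V^*,\qquad \bar h\in S^nV^*/\ell S^{n-1}V^*,\qquad F\in\H^0(\I_Z(d)).
\]
This is the fibre product over $Y(d,n)$ of the three tautological line bundles with their zero-sections removed.
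Therefore $\H^0(\widehat Y,\O)=\Cox(Y(d,n))$. The maps
\[
\f\longmapsto(\ell,h,\det(\f))\longmapsto(\ell,\,h \bmod \ell,\,\det(\f))
\]
are principal bundles under the first, respectively the second factor of $U$.
Hence $\H^0(W,\O)^U=\H^0(\widehat Y,\O)$.
The torus $G/U$ multiplies $\ell$, $\bar h$ and $F$ by three characters that form a basis
of its character group, which gives the assertion about gradings.

Finally, exchanging $f$ with $h$ and $u$ with $v$ identifies the actions on $\W(d,n)$ and on $\W(d,d-n)$.
\end{proof}


\subsection{The embedding in the moduli space}

In this subsection $\K=\C$. The next statement is essentially known,
see \cite{maican} for $d=5$ and \cite{choi-chung} in general. We include a proof in the form that we need.

\begin{prop}
\label{2.3.1}
Let $0\le n<d/2$ and $\chi=-d(d-3)/2-n$.
The map $(C,Z)\mapsto\J_Z$ is a closed embedding of $Y(d,n)$ in $\M(d,\chi)$.
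For $n\ge 2$ its image consists of all semi-stable cokernels of injective morphisms in $\W(d,n)$.
\end{prop}

\begin{proof}
The slope of $\J_Z$ is $(3-d)/2-n/d$.
A subsheaf of $\O_C$ of multiplicity $d-e$, $0<e<d$, lies in the ideal sheaf of a subcurve of degree $e$.
Its slope is thus at most $(3-d-e)/2$. As $n<d/2$, the sheaf $\J_Z$ is stable,
and we obtain a morphism $Y(d,n)\to\M(d,\chi)$.

For $n\ge 1$ the sheaf $\J_Z$ is the cokernel of a matrix $\f$ as in the introduction,
with $Z=\{\ell=h=0\}$ and $C=\{\det(\f)=0\}$. Transposing $\f$ gives the resolution
\[
0\lra\O(n-d)\oplus\O(1-d)\lra\O\oplus\O(n+1-d)\lra{\mathcal Hom}(\J_Z,\O_C)\lra 0.
\]
Hence $\Hom(\J_Z,\O_C)$ is one-dimensional, and this is also true for $n=0$.
So $\J_Z$ determines first $C$, through its Fitting ideal, and then $Z$.
In the same way, if a first order deformation of $(C,Z)$ induces the trivial deformation of $\J_Z$,
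then the curve is constant and the inclusion of $\J_Z$ is a unit multiple of the constant one,
so $Z$ is constant. Our morphism is proper and injective on points and on tangent vectors,
hence it is a closed embedding.

Let $n\ge 2$ and let $\f$ be injective but not in the set $W$ from \ref{2.2.1}.
If $\ell=0$, its cokernel contains $\O(-1)/h\O(-n-1)$, of slope $(1-n)/2$.
If $\ell\neq 0$ divides $h$, its cokernel contains $\O(-n)/\ell\O(-n-1)$, of slope $1-n$.
Both numbers exceed $(3-d)/2-n/d$, because $n<d/2$.
\end{proof}

Twisting by $\O(1)$ identifies $\M(d,\chi)$ with $\M(d,\chi+d)$,
and the duality of \cite{maican-duality} identifies it with $\M(d,-\chi)$.
This gives the closed strata for all the values of $\chi$ considered in the introduction.


\subsection{A necessary condition for finite generation}

On a Mori dream space every nef line bundle is semi-ample \cite{hu-keel}.
We need a version of this fact in which the line bundle is nef on only one fibre of a morphism.
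Let $X$ be a smooth projective variety with free Picard group of finite rank.
For a point $x$ of the scheme $X$, not necessarily closed, let $M_x\subset\Pic(X)$ be the monoid
of line bundles having a section that does not vanish at $x$.

\begin{prop}
\label{2.4.1}
\textup{(i)} If $X$ is a Mori dream space, then $M_x$ spans a polyhedral cone.

\medskip

\noindent
\textup{(ii)} Let $\pi\colon X\to P$ be a morphism to a projective space and put $\eta=\pi(x)$.
Assume that $M_x$ spans a polyhedral cone and that $D\in\Pic(X)$ is nef on the fibre $X_\eta$.
Then some positive multiple of $D|_{X_\eta}$ has a section that does not vanish at $x$.
\end{prop}

\begin{proof}
(i) Choose finitely many homogeneous generators of $\Cox(X)$.
A section not vanishing at $x$ is a linear combination of monomials in these generators,
one of which does not vanish at $x$.
So $M_x$ is generated by the degrees of the generators that do not vanish at $x$.

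\medskip

\noindent
(ii) Put $S=\pi^*\O_P(1)$ and let $\sigma$ be the image of the cone spanned by $M_x$
in the quotient of $\Pic(X)\tensor{\mathbb R}$ by ${\mathbb R}S$.
It is generated by the images of finitely many elements of $M_x$, hence it is rational and closed.

Let $A$ be ample on $X$ and let $k\ge 1$. The line bundle $kD+A$ is ample on $X_\eta$.
By \cite{ega}, 4.7.1, it is relatively ample over a neighbourhood of $\eta$ in $P$.
Thus for a suitable positive multiple $N$ of $kD+A$ the map $\pi^*\pi_*N\to N$ is surjective at $x$.
For large $b$ the sheaf $(\pi_*N)(b)$ is globally generated, so $N+bS$ belongs to $M_x$.
This shows that the image of $D+A/k$ lies in $\sigma$.
Letting $k$ grow, we find that the image of $D$ lies in $\sigma$.
After clearing denominators we get integers $a\ge 1$ and $b$ with $aD+bS\in M_x$.
It remains to note that $S$ is trivial on $X_\eta$.
\end{proof}


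\section{Subschemes of a curve with a multiple point}

Throughout this section $2\le n\le d-3$. We put
\[
m=n+1\ge 3,\qquad \mu=d-m\ge 2.
\]


\subsection{The generic curve}

Fix a point $o\in\P^2$ and let $\L\subset P$ be the linear system of curves having multiplicity at least $\mu$ at $o$.
Let $\eta$ be the generic point of $\L$, let $\F$ be an algebraic closure of the function field $\K(\L)$,
and let $C\subset\P^2_{\F}$ be the corresponding curve.

Let $\Sigma$ be the blow-up of $\P^2$ at $o$, with exceptional curve $E$.
We denote by $\a$ the pull-back of the class of a line and by $\b=\a-E$ the class of a fibre of the projection from $o$.
Then $\L=|m\a+\mu\b|$, and this system is very ample.
By Bertini's theorem its geometric generic member $\widetilde C$ is smooth, irreducible and transversal to $E$.
Hence $C$ is integral, its only singularity is an ordinary $\mu$-fold point at $o$,
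and $\widetilde C$ is its normalisation. Projection from $o$ is a morphism
\[
\rho\colon\widetilde C\lra\P^1
\]
of degree $m$. We regard its target as the line in $\P(V^*)$ formed by the lines through $o$.

\begin{prop}
\label{3.1.1}
The restriction map $\Pic(\Sigma)\to\Pic(\widetilde C)$ is injective.
\end{prop}

\begin{proof}
We first check that the non-integral members of $|m\a+\mu\b|$ form a subset of codimension at least $2$.
Those containing $E$ have codimension $\mu+1$.
Any other one is a sum $C_1+C_2$ of non-zero effective divisors of classes $a_i\a+b_i\b$, with $a_i,b_i\ge 0$.
For such classes $\dim|C_i|=C_i\cdot(C_i-K_\Sigma)/2$. So these sums have codimension
\[
C_1\cdot C_2=a_1a_2+a_1b_2+a_2b_1,
\]
which is at least $2$ because $a_1+a_2=m\ge 3$.

The universal curve $\CC\subset\L\times\Sigma$ is a projective bundle over $\Sigma$,
hence $\Pic(\CC)=\Pic(\Sigma)\oplus\Pic(\L)$.
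Suppose that $N\in\Pic(\Sigma)$ is trivial on $\widetilde C$.
Then it is trivial on the generic fibre of $\CC\to\L$,
so on $\CC$ it is represented by a divisor that does not dominate $\L$.
As $\CC\to\L$ is flat, with integral fibres in codimension $1$, every component of this divisor
is the pull-back of a hypersurface in $\L$. Thus $N$ lies in the summand $\Pic(\L)$, forcing $N=0$.
\end{proof}

Let $\Xi$ be the variety over $\F$ of pairs $(p,q)$ of distinct points such that the line through $p$ and $q$
avoids $o$ and cuts out on $C$ a divisor containing $2p+q$.
The projection $(p,q)\mapsto p$ from $\Xi$ to $C$ has finite fibres.

\begin{prop}
\label{3.1.2}
\textup{(i)} Only finitely many lines avoiding $o$ meet $C$ in fewer than $d-1$ distinct points.

\medskip

\noindent
\textup{(ii)} The group $\Aut(\F/\K(\L))$ permutes the irreducible components of $\Xi$ transitively.
\end{prop}

\begin{proof}
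The system $\L$ contains all unions of $d$ lines through $o$.
Hence, on any line avoiding $o$, the equations of its members restrict onto the space of all binary forms of degree $d$.

(i) The binary forms that are zero or have fewer than $d-1$ distinct roots make up a subset of codimension $2$.
So the pairs consisting of a line avoiding $o$ and of a member of $\L$ with such a restriction
form a variety of dimension $\dim(\L)$. Its fibre over $\eta$ is finite.

(ii) Replace $C$, in the definition of $\Xi$, by a variable member of $\L$.
The resulting variety is a projective bundle over an open subset of $\P^2\times\P^2$, so it is irreducible.
Its fibre over $\eta$ is therefore irreducible, and $\Xi$ is obtained from this fibre by extending scalars to $\F$.
\end{proof}


\subsection{Families of secant lines}

Let $C'$ be an integral plane curve of degree $d$ over an algebraically closed field.
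Let $T$ be a smooth connected projective curve and let $\l\colon T\to\P(V^*)$ be a morphism.
It defines a ruled surface $\LL\subset T\times\P^2$.
The divisor cut out on $\LL$ by $T\times C'$ is finite over $T$, because $C'$ contains no line.
After replacing $T$ by a finite cover, this divisor is the sum of the graphs of $d$ morphisms
$q_1,\ldots,q_d\colon T\to C'$, not necessarily distinct.
We call such data a \emph{family of secant lines} of $C'$, and we put
\[
k=\deg\l^*\O(1),\qquad e_i=\deg q_i^*\O(1)\ge 0.
\]

\begin{prop}
\label{3.2.1}
We have $e_1+\cdots+e_d=dk$. If $q_i\neq q_j$, then $e_i+e_j\ge k$.
\end{prop}

\begin{proof}
The pull-back of $\O_{\P^2}(1)$ to $\LL$ has self-intersection $k$,
and the sum of the graphs is a divisor of the $d$-th power of this bundle. This gives the first relation.
If $q_i\neq q_j$, the natural map
$q_i^*\O(-1)\oplus q_j^*\O(-1)\to\l^*\Q^*$ is generically an isomorphism, whence $-e_i-e_j\le -k$.
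\end{proof}

\begin{prop}
\label{3.2.2}
Assume that $(d,n)\neq(5,2)$. For every family of secant lines of $C$,
the sum of any $n$ of the numbers $e_i$ is at most $ndk/m$.
\end{prop}

\begin{proof}
We may assume that $k>0$. There are three cases.

Suppose, firstly, that all the lines pass through $o$.
If $q_i$ is not constant, it lifts to $\widetilde C$ and $\l=\rho\circ q_i$.
Then $k=m\deg(q_i)$ and $e_i=d\deg(q_i)$. Thus each $e_i$ equals $0$ or $dk/m$.

Suppose, secondly, that the general line of the family avoids $o$ and that two of the $q_i$ coincide.
By \ref{3.1.2}(i) we may assume that $q_1=q_2$ and that $q_2,\ldots,q_d$ are distinct.
The general line $\l(t)$ is the tangent to $C$ at $q_1(t)$, so $q_1$ is not constant and lifts to $\widetilde C$.
As $\widetilde C\to\P^2$ is unramified, its Gauss map is given by sections of $\omega_{\widetilde C}(2)$,
a line bundle of degree at least $2d-2\ge m$. Hence $k\ge m\deg(q_1)$, that is $e_1=e_2\le dk/m$.
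For $i\ge 3$ the pair $(q_1,q_i)$ maps an open subset of $T$ dominantly to a component of $\Xi$,
and $e_i/e_1$ is the ratio of the degrees of the two projections from this component to $C$.
By \ref{3.1.2}(ii) the ratio is the same for all components. Thus $e_3=\cdots=e_d$,
and \ref{3.2.1} gives $e_i\le dk/(d-2)\le dk/m$.

Suppose, finally, that the $q_i$ are distinct.
Averaging the inequality of \ref{3.2.1} over pairs, we see that any $d-n$ of the $e_i$ have sum at least $(d-n)k/2$.
The other $n$ have sum at most $(d+n)k/2$.
The inequality $(d+n)/2\le nd/m$ is equivalent to $n(n+1)\le(n-1)d$.
It holds if $n\ge 3$, because $d\ge n+3$, and it holds if $n=2$ and $d\ge 6$.
\end{proof}


\subsection{Families of subschemes}

We shall reduce the study of arbitrary curves in $C^{[n]}$ to that of secant lines.
Following \cite{abch}, we obtain inequalities from interpolation properties.
If $Z\subset\P^2$ is a finite scheme and $\ell$ is a linear form, the \emph{residual scheme} $Z''\subset Z$
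is given by the ideal $(\I_Z:\ell)$.
The next statement is standard, compare \cite{bgi}, lemma 34.

\begin{prop}
\label{3.3.1}
Let $a\ge 0$ and let $Z\subset\P^2$ be a scheme of length at most $2a+1$
that meets every line in length at most $a+1$. Then $\H^1(\I_Z(a))=0$.
\end{prop}

\begin{proof}
We use induction on $a$, and we may assume that $Z$ has length at least $2$.
Choose a line meeting $Z$ in the largest possible length $j$, so that $2\le j\le a+1$.
The residual scheme $Z''$ has length at most $2a+1-j\le 2a-1$.
It meets every line in length at most $\min(j,2a+1-j)\le a$.
The conclusion follows from the induction hypothesis and the exact sequence
\[
0\lra\I_{Z''}(a-1)\lra\I_Z(a)\lra\O_{\P^1}(a-j)\lra 0. \qedhere
\]
\end{proof}

\begin{prop}
\label{3.3.2}
If $(d,n)\neq(5,2)$, then $D$ is nef on $C^{[n]}$.
\end{prop}

\begin{proof}
Let $T$ be a smooth connected projective curve over $\F$ and let $\Z\subset T\times C$ be a flat family
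of schemes of length $n$. Let $e$ and $\d$ be the degrees of $H$ and $\Delta$ on $T$.
Note that $e$ is the degree of $\O_{\P^2}(1)$ on the cycle of $\Z$, so $e\ge 0$. We must prove that
\[
\d\le ce,\qquad\text{where}\quad c=\frac{(n-1)(2d-n-1)}{2d}\ge\frac{n-1}{2}.
\]
We are free to replace $T$ by a finite cover. Let $Z$ be the geometric generic fibre of $\Z$.
If $\H^1(\I_Z(a))=0$, then the bundle $p_*\O_{\Z}(a)$ is generically generated by global sections,
so its degree is non-negative. In view of (\ref{classes}),
\begin{equation}\label{interpolation}
\H^1(\I_Z(a))=0\quad\Longrightarrow\quad\d\le ae.
\end{equation}
Let $j\ge 2$ be the largest length of the intersection of $Z$ with a line.

\medskip

\noindent
\emph{First case: $2j\le n+1$.}
Then $n\ge 3$, and \ref{3.3.1} and (\ref{interpolation}) give $\d\le\lfloor n/2\rfloor e$.
This is enough if $n$ is odd. If $n$ is even, the inequality $n/2\le c$ is equivalent to $n^2-1\le(n-2)d$,
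which holds for $n\ge 6$ because $d\ge n+3$.

There remains the possibility $n=4$, $j=2$. The scheme $Z$ lies on a pencil of conics.
A fixed line of the pencil would meet $Z$ in length at least $3$, so $Z$ is a complete intersection of two conics.
Let $\Theta$ be the tangent bundle of $\P^2$. The groups $\H^0(\Theta(-2))$ and $\H^1(\Theta(-4))$ vanish,
so the Koszul complex gives $\H^0(\I_Z\tensor\Theta)=0$.
The restriction map $\H^0(\Theta)\to\H^0(\Theta|_Z)$, between spaces of dimension $8$, is thus bijective.
Hence $p_*(\Theta|_{\Z})$ has non-negative degree. By the Euler sequence this degree is $3e-2\d$.
We get $\d\le 3e/2\le ce$.

\medskip

\noindent
\emph{Second case: $2j\ge n+2$.}
Choose a line meeting $Z$ in length $j$. After passing to a finite cover of $T$,
it is the generic member of a family of secant lines $\l$ of $C$, of degree $k$, with ruled surface $\LL$.
Let $\Z'$ and $\Z''$ be the flat families obtained by taking the closures of the intersection
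of the generic fibre with this line, respectively of the residual scheme.
They have lengths $j$ and $n-j$. Let $e',\d'$ and $e'',\d''$ be their invariants. Then $e=e'+e''$.

Multiplication by the equation of $\LL$ embeds $\O_{\Z''}(-\LL)$ in the kernel of $\O_{\Z}\to\O_{\Z'}$,
with cokernel of finite length. As $\O(\LL)=\l^*\O(1)\boxtimes\O(1)$, comparing the degrees
of the direct images on $T$ yields
\[
-\d\ge-\d'-\d''-e''-(n-j)k.
\]
By \ref{2.1.1} we have $\d'=(j-1)e'-\binom{j}{2}k$.
By \ref{3.3.1} and (\ref{interpolation}), applied to $\Z''$, we have $\d''\le(n-j-1)e''$;
if $j=n$ both sides are zero. Therefore
\[
\d\le(j-1)e'+(n-j)e''-\left(\binom{j}{2}-n+j\right)k.
\]
The expression in large brackets is non-negative, since $\binom{j}{2}\ge j-1\ge n-j$.
The number $e'$ is a sum of $j\le n$ of the numbers $e_i$, so \ref{3.2.2} gives $k\ge me'/(nd)$. We arrive at
\[
\d\le c_je'+(n-j)e'',\qquad\text{where}\quad c_i=i-1-\frac{m}{nd}\left(\binom{i}{2}-n+i\right).
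\]
Now $c_n=c$ and, for $i<n$,
\[
c_{i+1}-c_i=1-\frac{m(i+1)}{nd}\ge 1-\frac{m}{d}>0.
\]
Thus $c_j\le c$. Moreover, $n-j\le(n-2)/2<c$. We conclude that $\d\le c(e'+e'')=ce$.
\end{proof}


\subsection{Multiplicity five}

For $(d,n)=(5,2)$ the last step in the proof of \ref{3.2.2} is insufficient.
Here $C$ is a quintic with one node, and we shall specialise it to a rational quintic.

\begin{prop}
\label{3.4.1}
If $(d,n)=(5,2)$, then $D=7H-10\Delta$ is nef on $C^{[2]}$.
\end{prop}

\begin{proof}
Let $C_0$ be an integral quintic over $\K$ with six nodes, one of which is $o$.
Such curves exist in every characteristic. Indeed, consider the two contractions of a smooth cubic surface onto $\P^2$
given by a double-six. The preimage of a general line under the first meets each exceptional curve
of the second transversally in two points, and its image under the second is a quintic with six nodes.

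It is enough to show that $D$ is nef on $C_0^{[2]}$. For then, if $A$ is ample on $B(5,2)$ and $r\ge 1$,
the bundle $rD+A$ is ample on all fibres of $\pi$ over a neighbourhood of $[C_0]$.
Such a neighbourhood contains $\eta$, because $[C_0]\in\L$.

The normalisation of $C_0$ is $\P^1$. The preimages of the nodes are six points $\xi_1,\ldots,\xi_6$
of the plane $\Hilb^2(\P^1)$. Let $\Pi$ be the blow-up of this plane at the $\xi_i$,
with exceptional curves $E_i$, and let $x$ be the pull-back of the class of a line.
Every divisor of degree $2$ on $\P^1$, other than the $\xi_i$, maps isomorphically to a subscheme of $C_0$.
On the product of the two branches at a node, the ideal of the diagonal of $\P^2\times\P^2$
pulls back to the maximal ideal, the branches being transversal.
We thus get a morphism $\Pi\to C_0^{[2]}$ that maps $E_i$ isomorphically to the line of subschemes
supported at the $i$-th node. This morphism is surjective.

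On $\Pi$ the class $H$ is the norm of $\O_{\P^1}(5)$, so $H=5x$.
Away from the $E_i$ we have $\Delta=x$, as on $\Hilb^2(\P^1)$.
By \ref{2.1.1} we have $L=H-\Delta$, and $L$ has degree $1$ on each $E_i$. Hence
\[
L=4x-\sum E_i,\qquad\Delta=x+\sum E_i,\qquad D=25x-10\sum E_i.
\]

We claim that no three of the $\xi_i$ lie on a line and that the six do not lie on a smooth conic.
Otherwise the strict transform of this line or conic is a curve on which the degrees of $H$ and $L$
are $5$ and at most $1$, respectively $10$ and $2$.
A finite cover of this curve carries a family of secant lines of $C_0$ with $e_1+e_2\ge 5k$ and $e_1+e_2>0$.
By \ref{3.2.1} we have $k>0$, and $q_3,q_4,q_5$ are constant.
Since the line moves, these three constants are one and the same point,
and a general line through this point meets $C_0$ there with multiplicity at least $3$.
This is impossible on a nodal curve, which proves the claim.

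It follows that the classes $G_i=2x-\sum_{j\neq i}E_j$ are represented by irreducible curves. We have
\[
D=x+2(G_1+\cdots+G_6),\qquad D\cdot G_i=0.
\]
Thus $D$ is nef on $\Pi$, and hence on $C_0^{[2]}$.
\end{proof}


\subsection{The curve of residual divisors}

For a general point $p\in\widetilde C$ the divisor $\rho^*(\rho(p))-p$ is a subscheme of $C$ of length $n$
lying on the line $\rho(p)$. This defines a rational map from $\widetilde C$ to the fibre of $Y(d,n)$ over $C$.
It extends to a morphism, which we denote by $\g$.

\begin{prop}
\label{3.5.1}
The line bundle $\g^*D$ is the restriction of $(n-1)(m\a-d\b)$ to $\widetilde C$.
It has degree zero and infinite order.
\end{prop}

\begin{proof}
We have $\g^*L=\rho^*\O(1)=\b$.
Let a general line meet $C$ in $y_1,\ldots,y_d$. The norm of its equation is a section of $\g^*H$ with divisor
$\sum_i(\rho^*(\rho(y_i))-y_i)$. Hence $\g^*H=d\b-\a$. By \ref{2.1.1},
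\[
\g^*D=(n-1)\bigl(nd\b-m(d\b-\a)\bigr)=(n-1)(m\a-d\b).
\]
The degrees of $\a$ and $\b$ on $\widetilde C$ are $d$ and $m$, so $\g^*D$ has degree zero.
By \ref{3.1.1} no positive multiple of it is trivial.
\end{proof}


\section{Failure of finite generation}


\subsection{The flag schemes and the closed strata}

\begin{prop}
\label{4.1.1}
Let $2\le n\le d-3$ and let $X$ be $Y(d,n)$ or $B(d,n)$.
There is a point $x$ of the scheme $X$ for which the cone spanned by $M_x$ is not polyhedral.
In particular, $X$ is not a Mori dream space.
\end{prop}

\begin{proof}
Let $x\in X$ be the image under $\g$ of the generic point of $\widetilde C$. It lies over $\eta$.
The geometric fibre of $X\to P$ over $\eta$ is contained in $C^{[n]}$,
so $D$ is nef on $X_\eta$, by \ref{3.3.2} and \ref{3.4.1}.
If $M_x$ spanned a polyhedral cone, then, by \ref{2.4.1}(ii), a positive multiple of $\g^*D$
would have a non-zero section. Being of degree zero, this multiple would be trivial,
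contrary to \ref{3.5.1}. The last assertion follows from \ref{2.4.1}(i).
\end{proof}

\begin{prop}
\label{4.1.2}
Let $n$ be the distance from $\chi+d(d-3)/2$ to the nearest multiple of $d$ and assume that $n<d/2$.
The closed stratum of $\M(d,\chi)$ is a Mori dream space if and only if $n\le 1$.
\end{prop}

\begin{proof}
By \ref{2.3.1} the stratum is isomorphic to $Y(d,n)$.
If $n\ge 2$, then $d\ge 2n+1\ge n+3$, so \ref{4.1.1} applies.
If $n=0$, the stratum is a projective space.
If $n=1$, it is the universal curve in $P\times\P^2$.
Its Picard group is generated by the pull-backs of the two hyperplane classes.
Both projections have fibres of positive dimension,
so a line bundle with a non-zero section is a non-negative combination of these classes.
As both classes are globally generated, the Cox ring is finitely generated \cite{hu-keel}.
\end{proof}


\subsection{The algebras of semi-invariants}

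\begin{prop}
\label{4.2.1}
Let $d\ge 5$ and $2\le n\le d-2$. Over any field, the algebra $R(d,n)$ of invariants
of the algebraic group $U$ acting on $\W(d,n)$ is not finitely generated.
\end{prop}

\begin{proof}
Taking invariants commutes with extension of the ground field, so we may assume that the latter is algebraically closed.
For $n\le d-3$ we combine \ref{2.2.1} and \ref{4.1.1}.
For $n=d-2$ we use the isomorphism $R(d,d-2)\isom R(d,2)$ and the inequality $2\le d-3$.
\end{proof}

In \cite{drezet-trautmann} a space of morphisms is said to be of type $(r,s)$
if its source involves $r$ distinct simple summands and its target involves $s$.
The next statement gives counterexamples of every type with $r,s\ge 2$.

\begin{prop}
\label{4.2.2}
Let $d\ge 5$, $2\le n\le d-2$ and $N\ge 2$. On $\P^N$ consider the sheaves
\[
\A=\A_0\oplus\O(-d)\oplus\O(-n-1),\qquad\B=\O(-n)\oplus\O(-1)\oplus\B_0,
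\]
where $\A_0$ is any direct sum of line bundles of degrees less than $-d$
and $\B_0$ is any direct sum of line bundles of non-negative degrees.
The algebra $R'$ of semi-invariants of $\Aut(\A)\times\Aut(\B)$ acting on $\Hom(\A,\B)$ is not finitely generated.
\end{prop}

\begin{proof}
Every automorphism of $\A$ preserves the subsheaf $\O(-d)\oplus\O(-n-1)$,
and every automorphism of $\B$ preserves $\B_0$.
Hence the map $\Hom(\A,\B)\to\W(d,n)$, which extracts the $2\times 2$ block and sets all variables
but the first three equal to zero, is equivariant for a homomorphism between the two groups of automorphisms.
The same is true of its section, which views a ternary form as a form on $\P^N$ and fills the other blocks with zeros.
Pulling back semi-invariants gives homomorphisms $R(d,n)\to R'\to R(d,n)$ whose composition is the identity.
Thus $R(d,n)$ is a quotient of $R'$, and we apply \ref{4.2.1}.
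\end{proof}

For a reductive group acting linearly, the weights of the semi-invariants that do not vanish at a given point
span a polyhedral cone. This is what produces the usual walls and chambers. Here it fails.

\begin{prop}
\label{4.2.3}
Let $\K=\C$, $d\ge 5$ and $2\le n\le d-2$. There is a morphism $\f\in\W(d,n)$ such that
the weights of the semi-invariants not vanishing at $\f$ span a cone that is not polyhedral.
If $n<d/2$, it can be chosen with stable cokernel.
\end{prop}

\begin{proof}
By the symmetry from \ref{2.2.1} we may assume that $n\le d-3$.
Let $x\in Y(d,n)$ be the point from \ref{4.1.1} and let $\Gamma$ be its closure.
The base locus of a line bundle outside $M_x$ contains $\Gamma$.
The base locus of a line bundle in $M_x$ meets $\Gamma$ in a proper closed subset.
There are only countably many line bundles, so there is a closed point $y\in\Gamma$ with $M_y=M_x$.
By \ref{2.2.1}, any $\f\in W$ lying over $y$ has the required property.
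The last assertion follows from the proof of \ref{2.3.1}.
\end{proof}


\end{document}
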